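\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\zit{\mathbb{Z}}
\def\nit{\mathbb{N}}
\def\ppit{\mathbb{P}}
\def\cit{\mathbb{C}}

\newenvironment{proof}{\smallskip\noindent{\bf Proof.~}}{\hfill$\Box$\bigskip}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{{\bf Frobenius manifolds from Laurent polynomials: a proof without Hodge theory}
\thanks{Key words: Brieskorn lattice, Birkhoff problem, Bezoutian, Frobenius manifolds. AMS classification: 32S40, 53D45, 14M25.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a Laurent polynomial $f$ in $n$ variables, convenient and nondegenerate in the sense of Kouchnirenko, and a deformation
$$F(u,x)=f(u)+\sum_{j=1}^{r}x_{j}g_{j}(u)$$
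in which the exponents of the $g_j$ are interior to the Newton polyhedron of $f$. A.~Douai attaches a $trTLEP(n)$-structure to the Brieskorn lattice $G_0$ of $F$. Concretely, this is a basis of $G_0$ in which the Gauss-Manin connection has the matrix
\begin{equation}\label{normal}
\Big(\frac{B(x)}{\theta}+A\Big)\frac{d\theta}{\theta}+\sum_{j}\frac{C_j(x)}{\theta}\,dx_j
\end{equation}
and the duality has the matrix $\theta^n\eta$, with $A$ and $\eta$ constant. His main result [Do, th\'eor\`eme 4.1.2] says that, if the $g_j$ are linearly independent and generate the Jacobian algebra of $f$, this structure has a universal unfolding, whose base $\tilde M$ is a Frobenius manifold. We give here an elementary proof of this theorem.

The unfolding comes from a general argument of C.~Hertling and Y.~Manin [HeMa], so the difficulty is to find the basis. In [Do], as in the later accounts [Do2] and [Sab3], one starts from the solution at $x=0$ given in [DoSa]. That solution rests on C.~Sabbah's mixed Hodge structure at infinity [Sab1, Sab2], hence on mixed Hodge modules, and on the method of opposite filtrations of M.~Saito [Sai]. The pairing comes from the duality of ${\cal D}$-modules. One must then identify the Malgrange-Kashiwara filtration of the family, transport the opposite filtration and extend the pairing. H.~Wang [Wa] has solved the Birkhoff problem at $x=0$ by elementary means when the polyhedron is simplicial and the exponents of $f$ are its vertices.

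Our proof uses none of these tools and makes no such restriction. Hodge theory is replaced by Lemma 2.3.1, a short induction on the faces of the polyhedron. A finite gauge transformation then gives (\ref{normal}) for all $x$ at once. Duality theory is replaced by a formula: if $F(u,x)-F(v,x)=\sum_i(u_i-v_i)h_i$, the pairing is inverse to the class of $\bigwedge_i d(u_i-v_i)\wedge\bigwedge_i dh_i$. We quote three classical results of commutative algebra, due to Hochster, Kouchnirenko and Scheja-Storch, and the Cauchy-Kovalevskaya theorem.

Several ideas are borrowed. The induction in Lemma 2.3.1 is the lifting argument for pure sheaves on a fan [BBFK, BrLu]. These sheaves have been applied to lattice points by K.~Karu [Ka] and to Hodge numbers of toric Landau-Ginzburg models by Wang [Wa2]. The two module structures that the lemma compares appear in [BoHo, section 5]. The gauge transformation imitates the usual reduction of a system at a regular singular point. For isolated singularities, the description of the residue and higher residue pairings as inverses of a diagonal class comes from matrix factorizations [PoVa, Sh, KiKi].

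Section 2 deals with the lattice and section 3 with the basis and the duality. Remark 3.3.3 explains why all the structures of [Do] are covered, including the one given by Saito's canonical solution. The theorem is proved in section 4, where we also reproduce the argument of Hertling and Manin in the case we need. The variant for polynomials on $\cit^n$ in [Do, 4.2] is not discussed.\\

{\bf Notation:} $U=(\cit^*)^n$, $K=\cit[u_1^{\pm1},\dots,u_n^{\pm1}]$, $D_i=u_i\partial/\partial u_i$ for $1\le i\le n$, and $\partial_j=\partial/\partial x_j$. The form $du/u=du_1/u_1\wedge\dots\wedge du_n/u_n$ identifies $\Omega^n(U)$ with $K$. Bases are written as rows.

\section{The Brieskorn lattice and its graded module}

The operators $L_i=D_i(F)-\theta D_i$, $1\le i\le n$, commute with one another. The Brieskorn lattice of $F$ is
$$G_0=\frac{\Omega^n(U)[x,\theta]}{(\theta d_u-d_uF\wedge)\Omega^{n-1}(U)[x,\theta]}=\frac{K[x,\theta]}{\sum_iL_iK[x,\theta]}.$$
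Its flat connection is given on representatives by
$$\theta^2\nabla_{\theta}=\theta^2\partial_\theta+F,\qquad \theta\nabla_j=\theta\partial_j-g_j.$$
We put $E_0=G_0/(x,\theta)G_0=K/(D_1f,\dots,D_nf)$ and $\mu=\dim E_0$, and we write $\zeta$ for the class of $du/u$ in $E_0$.

\subsection{Preliminaries}

Let $\Gamma$ be the convex hull of the exponents of $f$. {\em Convenient} means that $0$ is interior to $\Gamma$. {\em Nondegenerate} means that, for each proper face $\gamma$, the part of $f$ with exponents in $\gamma$ has no critical point in $U$. Let $\Sigma$ be the fan formed by $\{0\}$ and the cones over the proper faces, and let $\phi(a)=\min\{\lambda\ge0:a\in\lambda\Gamma\}$. The function $\phi$ is linear on each cone, and $\phi(a+b)\le\phi(a)+\phi(b)$, with equality exactly when $a$ and $b$ lie in a common cone.

Give $x^c\theta^pu^a$ the {\em weight} $p+\phi(a)$. Weights are rational, with bounded denominators. The weight $\phi(h)$ of a polynomial $h$ is the largest weight of its monomials, and ${\cal N}_\alpha G_0$ is the image of the polynomials of weight $\le\alpha$. We assume throughout that
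$$\phi(g_j)<1\quad\mbox{for all }j.$$

The graded ring $\bar K$ of $K$ has the monomials as a basis. In it, $u^au^b$ equals $u^{a+b}$ if $a$ and $b$ lie in a common cone, and $0$ otherwise. The $D_i$ are derivations of $\bar K$, and so is $D_0:u^a\mapsto\phi(a)u^a$. Let $\bar f\in\bar K$ be the part of weight $1$ of $f$. For $0\le i\le n$ we set
$$f_i=D_i\bar f,\qquad T_i=f_i-\theta D_i.$$
In particular $f_0=\bar f$. The $T_i$ are commuting operators on $\bar K[\theta]$, homogeneous of weight $1$.

For $\sigma\in\Sigma$, let $K_\sigma=\cit[\sigma\cap\zit^n]$. Erasing the monomials outside $\sigma$ defines a ring homomorphism $h\mapsto h|_\sigma$ onto $K_\sigma$, both from $\bar K$ and from the ring of any larger cone. We use two classical facts.

\medskip
{\bf (H)} {\em The ring $K_\sigma$ is Cohen-Macaulay, of dimension $\dim\sigma$} [Ho, theorem 1].

\smallskip
{\bf (K)} {\em The sequence $f_1,\dots,f_n$ is regular in $\bar K$, and $\bar J=\bar K/(f_1,\dots,f_n)$ is finite dimensional} [K, th\'eor\`eme 2.8; see also DoSa, section 4].

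\subsection{A basis of $G_0$}

Choose monomials $b_k$, of weights $\alpha_k$, which form a basis of $\bar J$. Put
$$\bar G=\bar K[\theta]\Big/\sum_{i=1}^nT_i\bar K[\theta].$$

\begin{proposition}
There are $\mu$ monomials $b_k$. They form a basis of $\bar G$ over $\cit[\theta]$ and a basis of $G_0$ over $\cit[x,\theta]$, and
$${\cal N}_\alpha G_0=\bigoplus_{p+\alpha_k\le\alpha}\cit[x]\,\theta^pb_k,\qquad \mathrm{gr}^{\cal N}G_0=\bar G[x].$$
The operator $\theta^2\nabla_\theta$ maps ${\cal N}_\alpha G_0$ into ${\cal N}_{\alpha+1}G_0$ and induces $T_0+\alpha\theta$ in weight $\alpha$.
\end{proposition}

\begin{proof}
By (K), the elements $f_1^{\nu_1}\cdots f_n^{\nu_n}b_k$, $\nu\in\nit^n$, form a basis of $\bar K$. They are the reductions modulo $\theta$ of the homogeneous elements $T^\nu b_k=T_1^{\nu_1}\cdots T_n^{\nu_n}b_k$, which therefore form a basis of $\bar K[\theta]$ over $\cit[\theta]$. Since $\phi(g_j)<1$, the part of highest weight of $L^\nu b_k$ is $T^\nu b_k$. By induction on $\alpha$, the $\theta^pL^\nu b_k$ of weight $\le\alpha$ form a $\cit[x]$-basis of the polynomials of weight $\le\alpha$. To pass to $\bar G$ or to $G_0$ is to delete the basis elements with $\nu\ne0$. Setting $x=\theta=0$ counts the $b_k$. Finally, $\theta\partial_\theta+D_0=\alpha$ in weight $\alpha$, so that $\theta^2\partial_\theta+\bar f=T_0+\alpha\theta$ there.
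\end{proof}

\subsection{A splitting lemma}

\begin{lemma}
There is a graded linear map $s:\bar K\to\bar K[\theta]$ such that $s(h)\equiv h$ modulo $\theta$ and $s(f_ih)=T_is(h)$ for all $h\in\bar K$ and $0\le i\le n$.
\end{lemma}

\begin{proof}
Let ${\cal A}_\sigma$ be the ring of complex polynomial functions on the cone $\sigma$. A linear function $\ell$ on $\sigma$ defines a derivation $D_\ell:u^a\mapsto\ell(a)u^a$ of $K_\sigma$ and an element $f_\ell=D_\ell(\bar f|_\sigma)$. Let $\ell$ act on $K_\sigma$ by $f_\ell$ and on $K_\sigma[\theta]$ by $f_\ell-\theta D_\ell$. This gives two graded ${\cal A}_\sigma$-modules. Reduction modulo $\theta$ and restriction to a face $\rho$ are ${\cal A}_\sigma$-linear, the latter through ${\cal A}_\sigma\to{\cal A}_\rho$.

By nondegeneracy, the $f_\ell$ have no common zero on any torus orbit of $\mathrm{Spec}\,K_\sigma$ other than the vertex. Thus $K_\sigma$ is finite over ${\cal A}_\sigma$, and by (H) it is {\em free}.

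We construct graded ${\cal A}_\sigma$-linear maps $s_\sigma:K_\sigma\to K_\sigma[\theta]$ such that
$$s_\sigma(h)\equiv h \bmod\theta,\qquad s_\sigma(h)|_\rho=s_\rho(h|_\rho)\ \mbox{ for each face $\rho$ of $\sigma$},$$
by induction on $\dim\sigma$, starting from $s_{\{0\}}(1)=1$. Let $b$ run through a homogeneous ${\cal A}_\sigma$-basis of $K_\sigma$. The elements $s_\rho(b|_\rho)$, for the proper faces $\rho$, agree on intersections of faces. They therefore prescribe the coefficient of $u^a$ in $s_\sigma(b)$ for each $a$ on the boundary of $\sigma$. For $a$ in the relative interior, take the coefficient of $u^a$ in $b$. Now extend by ${\cal A}_\sigma$-linearity. The two conditions hold on the basis, hence everywhere.

The $s_\sigma$ glue to a map $s$, defined by $s(h)|_\sigma=s_\sigma(h|_\sigma)$. It has the required properties because $\phi$ and the $n$ coordinate functions are linear on every cone.
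\end{proof}

Call a basis $\bar e$ of $\bar G$ {\em split} if each $\bar e_k$ is homogeneous of weight $\alpha_k$ and $T_0\bar e=\bar eN$ for a constant matrix $N$. This matrix is nilpotent, since $T_0$ raises weights.

\begin{corollary}
Split bases exist.
\end{corollary}

\begin{proof}
The map $s$ induces a graded section of $\bar G\to\bar G/\theta\bar G=\bar J$ whose image is stable under $T_0$. Take $\bar e_k=s(b_k)$.
\end{proof}

\section{The Birkhoff problem with parameters}

\subsection{Flat bases}

A {\em lift} of a split basis $\bar e$ is a family of elements $e_k\in{\cal N}_{\alpha_k}G_0$ with classes $\bar e_k$. By Proposition 2.2.1 it is a basis of $G_0$, and the formula for ${\cal N}_\alpha G_0$ holds with $e_k$ in place of $b_k$.

Let $A=\mathrm{diag}(\alpha_1,\dots,\alpha_\mu)$. In the matrix of an operator, give a monomial $x^c\theta^p$ in position $(k,l)$ the weight $p+\alpha_k-\alpha_l$. These weights add in products, and they are the eigenvalues of
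$$\delta:X\mapsto\theta\partial_\theta X+[A,X].$$
Hence, for a nonzero matrix $X$ over $\cit[x,\theta^{\pm1}]$:
\begin{center}
$(*)$\quad {\em if $\deg_\theta\delta X<\deg_\theta X$, the leading term of $X$ in $\theta$ is homogeneous of weight $0$.}
\end{center}

\begin{proposition}
Every split basis has a unique lift $\epsilon$ such that $\theta^2\nabla_\theta\epsilon=\epsilon(B+\theta A)$ with $B$ independent of $\theta$. In this basis the connection has the form (\ref{normal}). The matrices $B-N$ and $C_j$ are polynomial in $x$ and have weight $<1$.
\end{proposition}

\begin{proof}
For any lift $e$, Proposition 2.2.1 gives $\theta^2\nabla_\theta e=e(B+\theta A)$, where $B$ is polynomial in $(x,\theta)$ and $B-N$ has weight $<1$. The other lifts are the $e(1+P)$ with $P$ polynomial of weight $<0$, hence nilpotent. Such a change replaces $B$ by
\begin{equation}\label{gauge}
B'=B+(1+P)^{-1}\big(\theta\,\delta P+[B,P]\big).
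\end{equation}
Suppose that $B$ depends on $\theta$. Write the part of highest weight of $B-B|_{\theta=0}$ as $\theta\sum_{p\ge0}Q_p(x)\theta^p$. Its weight is $1-\lambda$ with $\lambda>0$. Define $P=\sum_{p\ge0}P_p(x)\theta^p$ by the descending recursion
$$\lambda P_p=Q_p+[N,P_{p+1}],\qquad P_p=0\ \mbox{ for }p\gg0.$$
Then $P$ is homogeneous of weight $-\lambda$, so $B'=B-\lambda\theta P+[N,P]$ up to terms of weight $<1-\lambda$. The recursion says that $B'-B'|_{\theta=0}$ has weight $<1-\lambda$. The weights of polynomial matrices are discrete and bounded below, so finitely many steps produce $\epsilon$.

If $\epsilon(1+P)$ is a second solution, (\ref{gauge}) reads $\theta\,\delta P=(1+P)B'-B(1+P)$. As $P$ has weight $<0$, $(*)$ forces $P=0$.

Write $\nabla_j\epsilon=\epsilon X$, where $\theta X$ is polynomial. The matrix $X$ has weight $<0$, because $\phi(g_j)<1$ and $\bar e$ does not depend on $x$. Flatness of $\nabla$ gives $\theta\,\delta X=\partial_jB-[B,X]$, so $(*)$ excludes $\deg_\theta X\ge0$. Thus $X=C_j(x)/\theta$.
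\end{proof}

As in [Do], we call such a basis $\epsilon$ {\em flat}.

\subsection{Duality: the class of the diagonal}

The substitution $\theta\mapsto-\theta$ turns a flat basis $\epsilon$ into a basis $\epsilon^-$ of the Brieskorn lattice $G_0^-$ of $-F$, with matrices $-B$, $A$, $-C_j$. From the definition as a quotient, the Brieskorn lattice of
$$W=F(u,x)-F(v,x)$$
on $U\times U$ is $G_0\otimes_{\cit[x,\theta]}G_0^-$, with the product connection.

Put $y_i=u_i-v_i$ and write $W=\sum_iy_ih_i$ with $h_i\in(K\otimes K)[x]$. Exchanging $u$ and $v$ changes the signs of $W$ and of the $y_i$. By averaging, we may therefore take the $h_i$ symmetric in $u$ and $v$. With $d$ the differential in $(u,v)$, let
$$\omega=dy_1\wedge\dots\wedge dy_n\wedge dh_1\wedge\dots\wedge dh_n,\qquad[\omega]=\sum_{k,l}\Delta_{kl}(x,\theta)\,\epsilon_k\otimes\epsilon_l^-.$$

We use the theorem of Scheja and Storch on Bezoutians [ScSt, section 3].

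\medskip
{\bf (S)} {\em Let $J=K/(q_1,\dots,q_n)$ be finite dimensional, and let $q_m(u)-q_m(v)=\sum_ia_{im}y_i$. Then the class of $\det(a_{im})$ in $J\otimes J$ is a nondegenerate tensor.}

\medskip\noindent
It is usually stated for polynomial rings. Adding variables $w_i$ and equations $u_iw_i=1$ reduces to that case and only multiplies the determinant by a monomial.

\begin{lemma}
The matrix $\Delta$ is invertible at $x=\theta=0$ and satisfies $\Delta(x,\theta)=\Delta(x,-\theta)^\top$. Moreover
\begin{align}
\theta\partial_\theta\Delta+A\Delta+\Delta A-n\Delta&=(\Delta B^\top-B\Delta)/\theta,\label{dt}\\
\partial_j\Delta&=(\Delta C_j^\top-C_j\Delta)/\theta.\label{dx}
\end{align}
\end{lemma}

\begin{proof}
We have $\omega=\det(a_{im})\,du\wedge dv$ with $a_{im}=(\partial_{u_m}+\partial_{v_m})h_i$. The $a_{im}$ are symmetric in $u$ and $v$, which gives the symmetry of $\Delta$. Applying $\partial_{u_m}+\partial_{v_m}$ to $W$ gives
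$$(\partial_{u_m}F)(u)-(\partial_{u_m}F)(v)=\sum_ia_{im}y_i,$$
so (S) gives the invertibility.

Let $\xi_i$ be the closed form obtained by deleting $dh_i$ from $\omega$, with the sign chosen so that $dh_i\wedge\xi_i=\omega$. Then $dW\wedge\xi_i=y_i\omega$, and therefore
\begin{align*}
(\theta d-dW\wedge)\sum_ih_i\xi_i&=(n\theta-W)\omega,\\
(\theta d-dW\wedge)\sum_i(\partial_jh_i)\xi_i&=\theta\partial_j\omega-(\partial_jW)\omega.
\end{align*}
Thus $\theta\nabla_\theta[\omega]=n[\omega]$ and $\nabla_j[\omega]=0$. These are equations (\ref{dt}) and (\ref{dx}).
\end{proof}

\subsection{Flat bases compatible with the duality}

\begin{proposition}
There is a flat basis for which $\Delta$ is constant.
\end{proposition}

\begin{proof}
Start with any flat basis. Since $\Delta$ represents a tensor, we give a monomial $x^c\theta^p$ of $\Delta_{kl}$ the weight $p+\alpha_k+\alpha_l$. The left side of (\ref{dt}) multiplies a term of weight $w$ by $w-n$. Let $\bar\Delta$ be the part of highest weight of $\Delta$, and let $\Delta_0=\bar\Delta|_{\theta=0}$.

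\smallskip
1. {\em $\bar\Delta$ has weight $n$ and does not depend on $x$, and $\Delta_0$ is invertible.} If $w$ is the weight of $\bar\Delta$, then (\ref{dt}) gives $(w-n)\bar\Delta=(\bar\Delta N^\top-N\bar\Delta)/\theta$. The operator applied to $\bar\Delta$ on the right is nilpotent. Hence
$$w=n,\qquad N\bar\Delta=\bar\Delta N^\top.$$
The right side of (\ref{dx}) has weight $<n$, so $\partial_j\bar\Delta=0$. Liouville's formula applied to (\ref{dt}) gives $\theta\partial_\theta\det\Delta=(n\mu-2\,\mathrm{tr}A)\det\Delta$. Evaluating at $x=\theta=0$, we find $2\sum_k\alpha_k=n\mu$. Each term of $\det\Delta$ is thus a product of $\mu$ monomials of weight $\le n$, whose weights add up to $n\mu$ plus the exponent of $\theta$. So only the monomials of $\Delta_0$ contribute, and $\det\Delta_0=\det\Delta\neq0$.

\smallskip
2. {\em We may assume $\bar\Delta=\Delta_0$.} The operator $R=\bar\Delta\Delta_0^{-1}$ is homogeneous of weight $0$ and congruent to $1$ modulo $\theta$, hence unipotent. It commutes with $N$ by step 1, and the symmetry of $\bar\Delta$ gives $R(\theta)\Delta_0=\Delta_0R(-\theta)^\top$. Its unipotent square root $Y$ is a polynomial in $R$ and has the same properties. Therefore $\bar eY$ is a split basis and
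$$\bar\Delta=Y(\theta)\,\Delta_0\,Y(-\theta)^\top.$$
Passing to the flat lift of $\bar eY$ replaces $\bar\Delta$ by $\Delta_0$.

\smallskip
3. {\em If $\bar\Delta=\Delta_0$, then $\Delta=\Delta_0$.} The right side of (\ref{dt}) has smaller degree in $\theta$ than $\Delta$. As in $(*)$, the leading term of $\Delta$ in $\theta$ is then homogeneous of weight $n$, so it is part of $\bar\Delta$. Its degree is therefore $0$, and $\Delta=\bar\Delta$.
\end{proof}

For such a basis, $\eta=\Delta^{-1}$ is a constant symmetric matrix. Write $X^*$ for the adjoint of $X$ with respect to $\eta$. Equations (\ref{dt}) and (\ref{dx}) become
$$A+A^*=n,\qquad B^*=B,\qquad C_j^*=C_j.$$
They say that the sesquilinear form $S$ defined by $S(\epsilon_k,\epsilon_l)=\theta^n\eta_{kl}$ is flat. In the terminology of [HeMa, definition 4.1], we have proved:

\begin{corollary}
A flat basis with $\Delta$ constant defines a $trTLEP(n)$-structure. That is, it extends $G_0$ to a trivial bundle on $\ppit^1\times\cit^r$, on which $\nabla$ has Poincar\'e rank $1$ along $\theta=0$ and a logarithmic pole along $\theta=\infty$, the form $S$ is flat and $(-1)^n$-symmetric, and $\theta^{-n}S$ is everywhere nondegenerate.
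\end{corollary}

\begin{remark}\rm
The following comparison is not needed for the construction. The structures of [Do, section 3] extend a $V^+$-solution $\epsilon^o$ at $x=0$ which is compatible with Poincar\'e duality. Since the $V$-filtration at $x=0$ is the Newton filtration [DoSa, section 4], $\epsilon^o$ is a flat basis in our sense, for $r=0$. By Proposition 3.1.1 it is the restriction of a unique flat basis $\epsilon$ of $G_0$. By steps 1 and 3 above, $\Delta$ is constant as soon as $\Delta|_{x=0}$ is.

It remains to see that $[\omega]$ represents Poincar\'e duality, that is, the intersection form of Lefschetz thimbles [Ph]. Let $\gamma$ and $\gamma'$ be thimbles for $e^{-f/\theta}$ and $e^{f/\theta}$. The map $(y,h)$ sends $\gamma\times\gamma'$ to a cycle of $\cit^{2n}$ relative to $\{\mathrm{Re}(\sum y_ih_i/\theta)\gg0\}$. This relative homology is generated by the real subspace $h=\theta\bar y$, which meets $\{y=0\}$ once, transversally. The inverse image of $\{y=0\}$ is the diagonal, so our cycle is $\pm\gamma\cdot\gamma'$ times the generator. A Gaussian integral now gives
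$$\int_{\gamma\times\gamma'}e^{-W/\theta}\omega=\pm(2\pi i\theta)^n\,\gamma\cdot\gamma'.$$
Up to the normalization of $S$, the structures of [Do] are thus those of Corollary 3.3.2.
\end{remark}

\section{Application to Frobenius manifolds}

\subsection{Unfoldings}

This subsection follows [HeMa, section 2], in a case where the proof is short. Consider a $trTLEP(n)$-structure on a germ $(M,0)$ with coordinates $x_j$. Take a basis of global sections which is horizontal along $\theta=\infty$. The connection then has the form (\ref{normal}), with $B$ and $C_j$ holomorphic, and the pairing is $\theta^n\eta$. The matrices $A$ and $\eta$ are constant, $A+A^*=n$, and the remaining conditions are
\begin{align*}
{\bf (I)}\qquad&\partial_iC_j=\partial_jC_i,\qquad\partial_jB=[A,C_j]-C_j,\\
{\bf (II)}\qquad&[C_i,C_j]=[B,C_j]=0,\qquad C_j^*=C_j,\qquad B^*=B.
\end{align*}
Such a basis extends uniquely to any unfolding. An {\em unfolding} is therefore a solution of (I) and (II) on $(M\times\cit^l,0)$, with the same $A$ and $\eta$, which restricts to the given one. It is {\em universal} if every unfolding is its pull-back by a unique map which is the identity on $M$.

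Fix a vector $\zeta\in\cit^\mu$. By (I), there is a unique {\em period map} $\psi:(M,0)\to(\cit^\mu,0)$ with $\partial_j\psi=C_j\zeta$.

\begin{lemma}[Hertling-Manin]
Assume that $\cit[C_1(0),C_2(0),\dots]\,\zeta=\cit^\mu$. Then every holomorphic extension $\tilde\psi$ of $\psi$ to $(M\times\cit^l,0)$ is the period map of exactly one unfolding.
\end{lemma}

\begin{proof}
By induction we may take $l=1$, with coordinate $t$. Choose ordered monomials $m_1,\dots,m_\mu$ such that the $m_k(C(0))\zeta$ form a basis. For any matrices $C=(C_j)$ near $C(0)$, there is a unique linear combination $Z$ of the $m_k(C)$ with $Z\zeta=\partial_t\tilde\psi$. It is holomorphic in $(x,t,C)$. In an unfolding with period map $\tilde\psi$, the new matrix $C_t$ commutes with the $C_j$ and agrees with $Z$ on $\zeta$, so $C_t=Z$. Hence
\begin{equation}\label{ck}
\partial_tC_j=\partial_jZ,\qquad\partial_tB=[A,Z]-Z,
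\end{equation}
where $\partial_jZ$ is the total derivative. By the Cauchy-Kovalevskaya theorem, this first order system has exactly one holomorphic solution with the given values at $t=0$.

We check that this solution, with $C_t=Z$, is an unfolding. The relations (I) and $C_j\zeta=\partial_j\tilde\psi$ hold at $t=0$, and their $t$-derivatives hold by (\ref{ck}). So they hold for all $t$. Suppose that (II) holds modulo $t^k$, as it does for $k=1$. Then, modulo $t^k$, $Z$ is self-adjoint and commutes with $B$ and the $C_j$. From (I), (\ref{ck}) and $A^*=n-A$ we get
\begin{align*}
\partial_t[C_i,C_j]&=\partial_i[Z,C_j]-\partial_j[Z,C_i],\\
\partial_t[B,C_j]&=\partial_j[B,Z]+[A,[Z,C_j]]-2[Z,C_j],
\end{align*}
and $[A,Z]^*=[A,Z^*]$. Together with (\ref{ck}), these show that (II) holds modulo $t^{k+1}$. By induction (II) holds, including the relations that involve $C_t$.
\end{proof}

\subsection{The theorem}

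\begin{theorem}[Douai]
Let $f$ be a convenient and nondegenerate Laurent polynomial. Let $g_1,\dots,g_r\in K$ be linearly independent, with $\phi(g_j)<1$ and $\cit[g_1,\dots,g_r]\zeta=E_0$. Then:

1. the Brieskorn lattice of $F=f+\sum_jx_jg_j$ carries $trTLEP(n)$-structures as in Corollary 3.3.2, and the germ at $x=0$ of each of them has a universal unfolding;

2. the base $\tilde M=(\cit^\mu,0)$ of this unfolding is a Frobenius manifold.
\end{theorem}

\begin{proof}
The structures exist by Proposition 3.3.1. Fix one, and use its flat basis to identify $E_0$ with $\cit^\mu$. Then $C_j(0)$ is multiplication by $-g_j$, so Lemma 4.1.1 applies. The ideal $(f_1,\dots,f_n)$ of $\bar K$ is zero in weights $<1$, so every monomial of weight $<1$ is one of the $b_k$. It follows that the $g_j\zeta$ are linearly independent. Since $1$ is the only monomial of weight $0$, the vector $\zeta$ is proportional to the basis vector of weight $0$, and $A\zeta=0$.

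1. Choose $g_{r+1},\dots,g_\mu$ so that the $g_j\zeta$ form a basis of $E_0$. Let $\tilde M$ be the germ at $0$ of the parameter space of $f+\sum_{j\le\mu}x_jg_j$. The map
$$\tilde\psi=\psi(x_1,\dots,x_r)-\sum_{j>r}x_j\,g_j\zeta$$
is an isomorphism from $\tilde M$ to $(\cit^\mu,0)$. Take the unfolding with period map $\tilde\psi$. By the uniqueness in Lemma 4.1.1, an unfolding with period map $\psi'$ is its pull-back by a map $\chi$ if and only if $\tilde\psi\circ\chi=\psi'$. There is exactly one such $\chi$, so the unfolding is universal.

2. Use $-\tilde\psi$ as coordinates on $\tilde M$. A tangent vector $X$ is then an element of $\cit^\mu$ with $C_X\zeta=-X$, where $C_X$ is the value of $\sum_jC_jdx_j$ on $X$, and $\eta$ is a flat metric. Set
$$X\circ Y=-C_XY=C_XC_Y\zeta.$$
By (II) this product is commutative and associative, with flat unit $\zeta$, and the tensor $\eta(X\circ Y,Z)$ is symmetric. By (I) its covariant derivative is symmetric too.

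Let ${\cal E}=B\zeta$. By (II), $B=-C_{\cal E}$. For constant $X$, the relations (I) and $A\zeta=0$ give $\partial_X{\cal E}=(1-A)X$. Since $A+A^*=n$, we get $\mathrm{Lie}_{\cal E}\,\eta=(2-n)\eta$. Using (I) again,
$$(\mathrm{Lie}_{\cal E}\,C)_X=\partial_{\cal E}C_X+C_{\partial_X{\cal E}}+[A,C_X]=-\partial_XB+[A,C_X]=C_X.$$
Thus $\mathrm{Lie}_{\cal E}(\circ)=\circ$, and $(\tilde M,\circ,\eta,\zeta,{\cal E})$ is a Frobenius manifold.
\end{proof}

\subsection{An example}

Let $F=u^2/2+u^{-1}+xu$. The basis $\epsilon=(1,u,u^{-1})$ is flat, with $A=\mathrm{diag}(0,\frac12,1)$ and
$$B=\frac12\begin{pmatrix}0&3&4x\\ x&-x^2&3\\ 3&x&0\end{pmatrix},\qquad C_1=-\begin{pmatrix}0&0&1\\ 1&-x&0\\ 0&1&0\end{pmatrix}.$$
Here $h_1=(u+v)/2+x-1/(uv)$, so that
$$\omega=\big(u^{-1}+uv+v^{-1}\big)\,\frac{du}{u}\wedge\frac{dv}{v}.$$
One reads off that $\Delta$ is the antidiagonal matrix with entries $1$. Since $u$ generates the algebra $E_0=\cit[u]/(u^3-1)$, Theorem 4.2.1 gives a Frobenius manifold of dimension $3$.

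\end{document}
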